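# Gibbs phenomenon for quasilinear dispersive PDEs on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quasilinear PDEs of Korteweg–de Vries type on the real line, with an initial condition that has a jump discontinuity. For Hamiltonian equations whose dispersion coefficient is bounded above and below, we construct a solution for short times, for any flux and a jump of any size. Without Hamiltonian structure the same holds for small jumps. The solution is smooth for $t>0$ and has a complete asymptotic expansion as $t\downarrow0$. Near the jump it is governed by a nonlinear similarity profile with a persistent overshoot. In the Hamiltonian case this is the Gibbs profile of the linear theory exactly when the dispersion coefficient is constant on its range. Integrability is not used.

## 1. Introduction

When the initial condition (IC) of a dispersive PDE has a jump, the solution develops oscillations. As $t\downarrow0$ their frequency grows without bound while their overshoot persists, just as for the partial sums of a Fourier series. Biondini and Trogdon [3] described this Gibbs phenomenon for linear PDEs with constant coefficients. Near the jump, the solution approaches a similarity solution that depends only on the leading term of the dispersion relation. They expected the same linear profile to govern many nonlinear PDEs, and left this open. We show here that *third-order nonlinear dispersive PDEs do exhibit the Gibbs phenomenon, and that the Gibbs profile is itself nonlinear when the dispersion depends on the amplitude.*

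We consider the initial value problem (IVP)
$$q_t=a(q)q_{xxx}+b(q)q_xq_{xx}+c(q)q_x^3+d(q)q_x,\qquad q(x,0)=q_o(x),\tag{1.1}$$
where $a,b,c,d$ are smooth real functions and $a>0$. The main example is
$$q_t=\big(\kappa(q)q_{xx}+\tfrac12\kappa'(q)q_x^2+f(q)\big)_x .\tag{1.2}$$
At the leading dispersive order, this is the general Hamiltonian perturbation of a scalar conservation law [10]. It is also a standard model for dispersive shock waves in non-integrable media [2]. The theory of such waves starts from a discontinuous IC [12], yet for (1.2) one must first ask: *does a discontinuous IC have a solution at all?*

There are two difficulties. First, a jump is invariant under the scaling $(x,t)\mapsto(\lambda x,\lambda^3t)$, and so is (1.1) with $d=0$. The nonlinearity therefore does not become small for short times. Second, the jump radiates arbitrarily high frequencies. At each $t>0$ the energy is infinite and $q_{xx}$ is unbounded in $x$. The well-posedness results known to us for quasilinear equations, such as [8, 13, 19], need ICs that are at least Lipschitz.

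Let us describe what is known for discontinuous data. The Gibbs phenomenon was established for semilinear Schrödinger equations by DiFranco and McLaughlin [9] and by Taylor [22], and there the profile is linear. The smoothing of rough data by semilinear KdV equations goes back at least to Kato [15]; see [18] for a recent analytic version.

The results closest to ours concern particular scale-critical equations. If $q_t=q_{xxx}\pm q_x^3$, then $q_x$ solves the modified KdV equation, and a jump in $q$ becomes a Dirac mass. Its similarity solutions were studied by Perelman and Vega [20]. Perturbations of the small ones were studied by Correia, Côte and Vega [7] and by Correia and Côte [6]. Banica and Vega [1] treated corners for the binormal flow through its reduction to the cubic Schrödinger equation. Exactly self-similar capillary water waves issuing from a corner were recently constructed in [4]. To our knowledge, there is no earlier existence theorem for (1.2) with general $\kappa$ and a discontinuous IC, even for a small jump.

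We build an approximate solution by matched asymptotics [14], and correct it with an estimate that loses a fixed power of $t$. This strategy is familiar from blow-up constructions [16]. The estimate uses a change of variable that flattens the dispersion, as in [11], and a normal form in the spirit of [21].

The paper is organized as follows. Section 2 states the results. Section 3 constructs the profiles for (1.2). Sections 4 and 5 derive the expansion away from the jump and near it, and prove the main theorem. Section 6 contains some final remarks. The technical results are collected in two appendices. Appendix A treats the ordinary differential equations (ODEs) involved, and Appendix B removes the residual.

Throughout, $\tau=t^{1/3}$, $y=x/\tau$ and $\langle y\rangle=(1+y^2)^{1/2}$. All asymptotic expansions may be differentiated term by term, and "rapidly decreasing" refers also to all derivatives. A function is *flat* if all its derivatives are $O(t^N\langle x\rangle^{-N})$ for every $N$. After a Galilean transformation we may and do assume that $d(q_o(+\infty))=0$.

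## 2. Summary of results

### 2.1. Similarity profiles

**Definition 2.1.** Let $q_-\ne q_+$. A *profile* from $q_-$ to $q_+$ is a smooth solution on $\mathbb R$ of
$$a(Q)Q'''+b(Q)Q'Q''+c(Q)Q'^3+\tfrac13yQ'=0\tag{2.1}$$
such that $Q-q_-$ is rapidly decreasing as $y\to-\infty$ and, for some $\delta>0$,
$$|Q-q_+|+y^{-1/2}|Q'|+y^{-1}|Q''|=O(y^{-\delta})\quad\text{as }y\to+\infty.$$

If $a=\kappa$ is constant and $b=c=0$, the only profile is that of the linear theory:
$$Q(y)=q_-+(q_+-q_-)\int_{-\infty}^{y/(3\kappa)^{1/3}}\operatorname{Ai}(-z)\,dz.\tag{2.2}$$

**Theorem 2.2 (Existence of profiles).**

(i) *For every equation (1.1) and every $q_-$, a profile exists for all $q_+\neq q_-$ sufficiently close to $q_-$.*

(ii) *For (1.2) with $0<\kappa_0\le\kappa\le\kappa_1$, a profile exists for all $q_-\ne q_+$.*

### 2.2. Short-time behavior

**Assumption 2.3.** Let

- $q_o$ be smooth on $x<0$ and on $x>0$, with one-sided limits of all derivatives at $0$;
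- $q_o$ be constant near $-\infty$ and near $+\infty$;
- the limits $q_\pm=q_o(0^\pm)$ be different.

**Theorem 2.4 (Existence and short-time expansion).** *Suppose that Assumption 2.3 holds, and let $Q$ be a profile from $q_-$ to $q_+$. Then (1.1) has a solution $q\in C^\infty(\mathbb R\times(0,t_0])$, for some $t_0>0$, with the following properties.*

(i) *The IC is attained in the sense that, for all $j$ and $N$,*
$$|\partial_y^j(q-q_o)|\le C_j\langle y\rangle^{j/2-3/4}\quad(x>0),\qquad |\partial_y^j(q-q_o)|\le C_{j,N}\big(t+\langle y\rangle^{-N}\big)\quad(x<0).$$

(ii) *As $t\downarrow0$, uniformly for bounded $y$,*
$$q(\tau y,t)\sim Q(y)+\sum_{j\ge1}\tau^jQ_j(y,\log t),$$
*where each $Q_j$ is a polynomial in its second argument.*

(iii) *Let $r(x)=\int_0^xa(q_o)^{-1/3}dx$. There are a real constant $\nu$ and smooth functions $A>0$ and $\phi$ such that, locally uniformly in $x>0$,*
$$q=q_o(x)+t^{1/4}A(x)\cos\Big(\tfrac23\sqrt{r(x)^3/3t}-\tfrac\nu2\log t+\phi(x)\Big)+O(t^{1/2}).$$

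Thus *the IVP for (1.2), with $\kappa$ as in Theorem 2.2, is solvable for any flux and any size of the jump.* The leading term in (ii) is universal: it involves neither the flux nor any feature of the IC other than $q_\pm$.

**Corollary 2.5 (Nonlinear Gibbs phenomenon).** *The solution in Theorem 2.4 satisfies*
$$\lim_{t\downarrow0}\ \sup_{x>0}\frac{q(x,t)-q_o(x)}{q_+-q_-}=\mathfrak g:=\sup_{y>0}\frac{Q(y)-q_+}{q_+-q_-}>0.$$
*For (1.2), the profile determines $\kappa$ on its range. In particular, $Q$ has the form (2.2) if and only if $\kappa$ is constant on the range of $Q$.*

When $\kappa$ is constant, the expectation in [3] is therefore correct for every flux, and $\mathfrak g=0.27435\ldots$ is the value tabulated there. In that case the solution is also unique and stable.

**Corollary 2.6 (Constant dispersion).** *Let $\kappa$ be constant. Let $\tilde q$ be a bounded smooth solution of (1.2) on $\mathbb R\times(0,t_0]$ with $\tilde q-q\in L^\infty_tL^2_x$ and $\tilde q_x\in L^2_{\rm loc}((0,t_0];L^2(-\infty,0))$. Then*
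$$\|(\tilde q-q)(t)\|_{L^2}\le C\liminf_{t'\downarrow0}\|(\tilde q-q)(t')\|_{L^2},$$
*where $C$ depends on $\tilde q$ only through $\sup|\tilde q|$.*

## 3. Similarity profiles for large jumps

Theorem 2.2(i) is proved in Appendix A. For (1.2), introduce a variable $\xi$ by $dy=\sqrt{\kappa(Q)}\,d\xi$. Then $\kappa Q''+\frac12\kappa'Q'^2=Q_{\xi\xi}$, so (2.1) says that $Q_\xi$ solves
$$Z_{\xi\xi}+\tfrac13y(\xi)Z=0.\tag{3.1}$$
This equation is linear once the function $y(\xi)$ is given.

*Proof of Theorem 2.2(ii).* Let $\mathcal Y$ be the set of Lipschitz functions $y(\xi)$ with $y(0)=0$ and $\sqrt{\kappa_0}\le y_\xi\le\sqrt{\kappa_1}$. It is convex, and compact under locally uniform convergence.

For $y\in\mathcal Y$, let $Z$ be the solution of (3.1) that decays at $-\infty$ and has $Z(0)=1$. By comparison with Airy functions, $Z$ is positive on $(-\infty,0]$ and decays faster than exponentially, and $Z_\xi(0)$ is bounded. These bounds are uniform on $\mathcal Y$. By compactness and uniqueness, $Z$ depends continuously on $y$.

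For $\xi\ge1$, the quantity $Z^2+3Z_\xi^2/y$ is nonincreasing. Hence $Z=O(1)$ and $Z_\xi=O(\xi^{1/2})$. Writing $Z=-3Z_{\xi\xi}/y$ and integrating by parts gives
$$\int_\xi^\infty Z=O(\xi^{-1/2})$$
uniformly on $\mathcal Y$. So the improper integral $I(y)=\int_{\mathbb R}Z$ is a continuous function on $\mathcal Y$.

We claim that $I(y)>0$. The argument is the classical one of Sturm and Makai [17]. Let $\xi_1<\xi_2<\cdots$ be the zeros of $Z$, and put $\xi_0=-\infty$. The functions $Z(\xi_i+h)$ and $-Z(\xi_i-h)$ have the same Cauchy data at $h=0$. The first solves an equation with a larger coefficient. Sturm's comparison theorem gives $\xi_{i+1}-\xi_i\le\xi_i-\xi_{i-1}$ and
$$|Z(\xi_i+h)|<|Z(\xi_i-h)|,\qquad 0<h<\xi_{i+1}-\xi_i .$$
The areas of the successive arches of $Z$ therefore decrease strictly. The first arch is positive, so their alternating sum $I(y)$ is positive.

Now define
$$Q=q_-+\frac{q_+-q_-}{I(y)}\int_{-\infty}^\xi Z,\qquad \tilde y(\xi)=\int_0^\xi\sqrt{\kappa(Q)}.$$
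The map $y\mapsto\tilde y$ is continuous from $\mathcal Y$ to itself, so it has a fixed point by the Schauder–Tychonoff theorem. At a fixed point, $Q$ is smooth and solves (2.1). The bounds above give rapid decrease at $-\infty$. At $+\infty$ they give $Q-q_+=O(y^{-1/2})$, $Q'=O(1)$ and $Q''=O(y^{1/2})$. ∎

## 4. Short-time asymptotics: away from the discontinuity

Let $q_L$ and $q_R$ be smooth extensions of $q_o$ from $x<0$ and from $x>0$, both constant near $\pm\infty$. In this section and the next we use the coordinate $r=\int_0^xa(q_R)^{-1/3}dx$ on the whole line, and we set $\zeta=r/\tau$.

### 4.1. The smooth side

Equation (1.1) with IC $q_L$ has a formal solution in powers of $t$. Its coefficients of positive order have a common compact support. Let $q^L(x,t)$ be a Borel sum of this series. It is smooth up to $t=0$ and solves (1.1) up to a flat error.

### 4.2. The oscillatory side

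Writing $q=q_R+v$ turns (1.1) into
$$v_t=\sum_Mg_M(r,v)\,M,\qquad M\in\{1,\ v_r,\ v_r^2,\ v_{rr},\ v_r^3,\ v_rv_{rr},\ v_{rrr}\}.\tag{4.1}$$
The $g_M$ are smooth, and the coefficient of $v_{rrr}$ equals $1$ at $v=0$. For large $r$ the $g_M$ do not depend on $r$. There the coefficients of $1$, $v_r^2$ and $v_{rr}$ vanish, and that of $v_r$ vanishes at $v=0$.

For $r>0$, let
$$K=\sqrt{r/3t},\qquad \theta=\tfrac23rK,\qquad \sigma=\frac1{rK}=\sqrt3\,\zeta^{-3/2}.$$
Then $\theta_r=K$ and $\theta_t=-K^3$. Put $e_m=|m|/2$ for $m\ne0$, and $e_0=1$. By Lemma A.1, the profile $W_0(\zeta)=Q(a(q_+)^{1/3}\zeta)$ has an expansion
$$W_0\sim q_++\sum_{m\in\mathbb Z}\sum_{j\ge0}Q_{m,j}\,\sigma^{e_m+j-im\nu}e^{im\theta},\qquad Q_{1,0}\ne0,\tag{4.2}$$
as $\zeta\to+\infty$. We look for a real formal solution of (4.1) of the form
$$v=\sum_{m\in\mathbb Z}v_me^{im\theta},\qquad v_m=\sigma^{-im\nu}\sum_{j\ge0}K^{-e_m-j}v_{m,j}(r,\log K).\tag{4.3}$$
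Each $v_{m,j}$ is to be a polynomial in $\log K$. Its coefficients are to be smooth for $r>0$ and to satisfy the following conditions, also after repeated application of $r\partial_r$.

(a) As $r\downarrow0$, $r^{e_m+j}v_{m,j}$ has an expansion in the monomials $r^i(\log r)^l$, $i=0,1,\ldots$, with finitely many $l$ for each $i$.

(b) As $r\to\infty$, for every $\epsilon>0$, $v_{m,j}=O(r^{-1/2+\epsilon})$ if $m$ is odd, and $v_{m,j}=O(r^{-1+\epsilon})$ if $m$ is even.

Collecting the terms in (a) with a given $i$ defines the *part of degree $i$* of $v$, denoted by $v^{[i]}$. It equals $\tau^i$ times a formal series in $\zeta$, with coefficients polynomial in $\log t$. The *linearized equation* will mean the linearization of (1.1), with $d=0$, about $Q(x/\tau)$, written in the variable $a(q_+)^{-1/3}x$.

**Lemma 4.1.** *To each sequence $C_1,C_2,\ldots$ of complex polynomials in $\log K$ there corresponds a formal solution (4.3) satisfying (a) and (b), with the following properties.*

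(i) *The leading term of $v_1$ is $Q_{1,0}\sigma^{1/2-i\nu}\Psi(r)$. Here $\Psi$ is smooth on $[0,\infty)$, has no zeros, and has bounded $r\partial_r$-derivatives of all orders.*

(ii) *$q_++v^{[0]}$ is the series (4.2).*

(iii) *For $i\geq1$, $v^{[i]}$ depends only on $C_1,\dots,C_i$. By changing $C_i$ one can add to $v^{[i]}$ any real formal solution of degree $i$ of the linearized equation.*

*Proof.* **Leading terms.** Multiply (4.1) by $t=r/(3K^2)$ and move all terms to the left. Expand in powers of $v$, and let $E_m$ be the coefficient of $e^{im\theta}$.

Consider a term with factors $v_{m_1},\dots,v_{m_l}$ in which $n\le3$ of the $r$-derivatives fall on the exponentials. It has size $K^{n-2-\sum e_{m_i}}$. Its coefficient is imaginary if $n=3$ and real if $n=2$. With $D=t\partial_t+r\partial_r$, we obtain
$$\begin{aligned}
E_1&=(D+\tfrac12+r\alpha_0)v_1+irK\big(\alpha_1v_0v_1+\alpha_2|v_1|^2v_1+\alpha_3v_2\bar v_1\big)+\cdots,\\
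E_0&=t\partial_tv_0+(\alpha_4r\partial_r+\alpha_5)|v_1|^2+\alpha_6rK\operatorname{Im}(v_1^2\bar v_2)+\cdots,\\
E_2&=2irK(v_2-\alpha_7v_1^2)+\cdots,\\
E_m&=\tfrac i3(m^3-m)rK\big(v_m-\Pi_m(r,v_1,\dots,v_{m-1})\big)+\cdots,\qquad m\ge3.
\end{aligned}\tag{4.4}$$
The $\alpha_k(r)$ are real and smooth on $[0,\infty)$. For large $r$ they are constant, and $\alpha_0=0$. The $\Pi_m$ are polynomials in the $v$'s.

The terms with $n=3$ that are proportional to $|v_1|^2$, $|v_2|^2$, $v_0|v_1|^2$ or $|v_1|^4$ are absent from $E_0$, because $E_0$ is real. In each line the omitted terms are smaller than the displayed ones by at least a factor $K^{-1}$. Note that $DK=0$, so $D$ is $r\partial_r$ at fixed $K$.

Drop the omitted terms and eliminate $v_2=\alpha_7v_1^2$. The term containing $\alpha_6$ then disappears. The first equation gives $(D+1+2r\alpha_0)|v_1|^2=0$. We take
$$|v_1|^2=|Q_{1,0}|^2\,\sigma\exp\Big(-2\int_0^r\alpha_0\Big).$$
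The second equation is solved by $v_0=-2(\alpha_4r\partial_r+\alpha_5)|v_1|^2$.

The first equation now prescribes $D\arg v_1$ as a smooth function of $r$, which is constant for large $r$. Its value at $r=0$ is $\nu$, because (4.2) is a formal solution of the scale-invariant equation. Integration gives the leading term $v_1^0$ in (i), with $\Psi(0)=1$. The last line of (4.4) then determines the other leading terms.

**Higher terms.** At step $j\ge1$ we add corrections $\delta v_m$ of size $K^{-e_m-j}$. They must solve the linearization of the displayed system, with known sources. We have $\delta v_2=2\alpha_7v_1^0\delta v_1$ plus a known term. Hence the $\alpha_6$ term again contributes only a known quantity.

Write $\delta v_1=v_1^0(\rho+i\varphi)$ and $\alpha=\alpha_2+\alpha_3\alpha_7$. We obtain the triangular system
$$\begin{aligned}
D\rho&=S_1,\\
t\partial_t\,\delta v_0&=-2(\alpha_4r\partial_r+\alpha_5)\big(|v_1^0|^2\rho\big)+S_0,\\
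D\varphi&=-rK\big(\alpha_1\delta v_0+2\alpha|v_1^0|^2\rho\big)+S_2.
\end{aligned}\tag{4.5}$$
The operator $t\partial_t$ is invertible on $K^{-1-j}$ times polynomials in $\log K$. The other two equations are solved by integrating in $r$. We fix the constants of integration by requiring that the coefficient of $K^{-j}r^0(\log r)^0$ in the expansion of $\rho+i\varphi$ be $C_j$. The $\delta v_m$ with $m\ge2$ follow algebraically.

**Condition (a).** After multiplication by $t$, a monomial of order $k$ in (4.1) becomes $\sigma^2r^{3-k}$ times an expression in $r\partial_r$-derivatives of $v$. So the equation preserves (a) and never lowers the degree. The same is true of the operations used to solve (4.5). Finally, $C_j$ enters with degree $j$.

**Condition (b).** For large $r$, each spatial term carries the factor $r$ from $t$. Each derivative that does not fall on an exponential gains $r^{-1}$. Apart from the linear term $\frac i3(m^3-m)rKv_m$, the induction hypothesis therefore bounds the sources by $O(r^{-1/2+\epsilon})$ for odd $m$ and by $O(r^\epsilon)$ for even $m$.

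For $m=0$ the source is in fact $O(r^{-1+\epsilon})$. The only larger terms would be the $\theta$-averages of $vv_{\theta\theta\theta}$, $v_\theta v_{\theta\theta}$ and $vv_\theta$, and these vanish.

It follows that $\rho,\varphi=O(r^\epsilon)$ and $\delta v_0=O(r^{-1+\epsilon})$. For $m\ge2$, solving for $\delta v_m$ divides the source by $r$. This proves (b).

**Properties (ii) and (iii).** At step $j$, the terms of degree $i$ in $\rho$ and $\varphi$ are $K^{-j}r^{i-j}$ times polynomials in the logarithms. The operator $D$ is injective on such terms unless $j=i$. In degree $0$ the solution is thus determined by its leading term, which gives (ii).

In degree $i\ge1$, the difference of two solutions that agree in lower degrees solves the linearized equation. Formal solutions of degree $i$ of that equation obey the same recursion. They are therefore parametrized exactly by the constants of integration at step $i$. This gives (iii). ∎

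## 5. Short-time asymptotics: near the discontinuity

### 5.1. The inner expansion

Substitute $q\sim\sum_{j\ge0}\tau^jW_j(\zeta,\lambda)$ in (1.1), where $\lambda=\log t$. At order zero we obtain the equation for $W_0$. At order $j\ge1$ we obtain
$$(\partial_\lambda+j/3-\mathcal M)W_j=F_j.\tag{5.1}$$
Here $F_j$ is determined by $W_0,\dots,W_{j-1}$, and $\mathcal M$ is the linearization at $W_0$ of the left side of (2.1), written in the variable $\zeta$. Thus $\tau^\beta Y(\zeta)$ solves the linearized equation exactly when
$$\mathcal MY=\tfrac\beta3Y.\tag{5.2}$$

**Lemma 5.1.** *For $\operatorname{Re}\beta>-1$, equation (5.2) has solutions $Y_0,Y_1,Y_2$, analytic in $\beta$, with the following properties.*

(i) *$Y_0$ is nonzero and rapidly decreasing as $\zeta\to-\infty$.*

(ii) *$Y_1$ and $Y_2$ are independent. As $\zeta\to+\infty$, locally uniformly in $\beta$, $\tau^\beta Y_k$ has an expansion in the terms*
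$$K^{-\beta}\sigma^{e_m+j-im\nu}(\log\sigma)^le^{im\theta},\qquad j\ge0.$$

(iii) *If $F$ is rapidly decreasing at one end of the line, then $(\mathcal M-\beta/3)Y=F$ has a solution that is rapidly decreasing at that end.*

(iv) *The Wronskian $\Delta(\beta)$ of $Y_0,Y_1,Y_2$ at $\zeta=0$ is not identically zero.*

Parts (i)–(iii) are proved in Appendix A, and part (iv) in Appendix B.

Let $\tau^jP_j(\zeta)$ be the part of the Taylor series of $q^L$ at the origin that is homogeneous of degree $j$ in $(r,\tau)$. Let $\tau^jR_j(\zeta)$ be the corresponding part for $q_R$.

**Lemma 5.2 (Matching).** *One can choose $C_1,C_2,\ldots$ and solutions $W_j$ of (5.1), polynomial in $\lambda$, such that $W_j-P_j$ is rapidly decreasing as $\zeta\to-\infty$, and $W_j\sim R_j+\tau^{-j}v^{[j]}$ as $\zeta\to+\infty$.*

*Proof.* The statement holds for $j=0$. Suppose that it holds below $j$, and take $C_j=0$ for the moment.

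Then $P_j$ solves (5.1) up to an error that is rapidly decreasing at $-\infty$. A Borel sum of $R_j+\tau^{-j}v^{[j]}$ does the same at $+\infty$. Apply Lemma 5.1(iii) to the coefficients of the powers of $\lambda$, starting with the highest. This gives exact solutions $W^-$ and $W^+$ on $\mathbb R$, with the required behavior at $-\infty$ and at $+\infty$ respectively.

The difference $W^+-W^-$ solves the homogeneous equation and is polynomial in $\lambda$. Hence
$$W^+-W^-=\operatorname*{Res}_{\beta=j}\ e^{(\beta-j)\lambda/3}\,Y(\zeta,\beta)$$
for a solution $Y$ of (5.2) that is meromorphic in $\beta$. To see this, choose the Cauchy data of $Y$ at $\zeta=0$ so that the two sides have the same Cauchy data.

By Lemma 5.1(iv), $Y=c_0Y_0+c_1Y_1+c_2Y_2$ with meromorphic coefficients. Taking residues and real parts gives $W^+-W^-=Z^-+Z^+$, where $Z^\pm$ solve the homogeneous equation. The function $Z^-$ is rapidly decreasing at $-\infty$. By Lemma 5.1(ii), the expansion of $\tau^jZ^+$ at $+\infty$ is a formal solution of degree $j$ of the linearized equation. By Lemma 4.1(iii), we can subtract it from $v^{[j]}$ by changing $C_j$. Then
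$$W_j=W^+-Z^+=W^-+Z^-$$
has the required behavior at both ends. ∎

### 5.2. The solution

*Proof of Theorem 2.4.* We join the three expansions where $t^{1/6}\le|r|\le2t^{1/6}$.

In the region $r\ge t^{1/6}$, with $t\le1$, we have $\sigma\lesssim t^{1/4}\langle r\rangle^{-3/2}$. Conversely, $r$, $1/r$ and $1/t$ are bounded by powers of $1/\sigma$. By (a) and (b), the terms of (4.3) are $O(\sigma^{(e_m+j)/3-\epsilon})$. A Borel sum with cutoffs in $\sigma$ therefore gives a function $q^R=q_R+v$ that solves (1.1) in this region up to a flat error.

In the region $|r|\le2t^{1/6}$, Lemma 5.2 gives $\tau^jW_j=O(t^{j/6-\epsilon})$. Each derivative costs at most a fixed power of $1/t$. A Borel sum $q^I$ therefore solves (1.1) there up to a flat error.

In the right overlap, $r\asymp t^{1/6}$ and $\sigma\asymp t^{1/4}$. By Lemma 5.2, $q^I$ and $q^R$ are asymptotic to the same double series in $r$ and $\sigma$, so their difference is flat. In the left overlap, $q^I-q^L$ is flat for the same reason. Joining $q^L$, $q^I$ and $q^R$ by a partition of unity in $r/t^{1/6}$ gives a function $q^a$ with flat residual.

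We next check that $q^a$ satisfies the bounds in (i).

- In the outer region on the right, $v_1^0=O(\sigma^{1/2})=O(\langle y\rangle^{-3/4})$ and all other terms are smaller. Each $\partial_y$ costs $\tau K\asymp\langle y\rangle^{1/2}$.
- In the inner region with $\zeta\ge0$, $W_0-q_+$ obeys the same bounds by (4.2). For $j\ge1$, the term $\tau^j(W_j-R_j)$ has the additional factor $(\tau\langle\zeta\rangle)^jt^{-\epsilon}=o(1)$.
- On the left, $q^L-q_o=O(t)$ has compact support, and each $W_j-P_j$ is rapidly decreasing.

These bounds also give hypothesis (B.1) of Proposition B.1. That proposition provides an exact solution $q$ such that $q-q^a$ and its $x$-derivatives are $O(t^N\langle x_+\rangle^{-N})$ for every $N$, where $x_+=\max(x,0)$. This proves (i). Part (ii) is the inner expansion, re-expanded in $y$. Part (iii) is the leading term of (4.3). ∎

*Proof of Corollary 2.5.* The limit follows from Theorem 2.4(ii) for bounded $y$, and from Theorem 2.4(i) for large $y$. We have $\mathfrak g>0$ because $Q_{1,0}\ne0$ in (4.2). For (1.2), integrating (2.1) twice gives
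$$\tfrac12\kappa(Q)Q'^2=-\frac13\int_{-\infty}^yQ'(y_1)\int_{-\infty}^{y_1}y_2\,Q'(y_2)\,dy_2\,dy_1 .$$
The zeros of $Q'$ are isolated, so $Q$ determines $\kappa(Q)$. If $Q$ has the form (2.2), this formula returns a constant. The converse is immediate from (2.1). ∎

*Proof of Corollary 2.6.* Let $h=\tilde q-q$. Let $\chi=\chi_0(x/L)$, where $\chi_0$ is a cutoff that is nonincreasing for $x>0$. Integration by parts gives
$$\frac d{dt}\int\chi h^2\le3\kappa\int\chi'h_x^2+C\big(\|q_x\|_\infty+L^{-1}\big)\|h\|_{L^2}^2 .$$
The first integrand is nonpositive for $x>0$. Its contribution from $x<0$ vanishes as $L\to\infty$, by the hypothesis on $\tilde q$ and Proposition B.1. Since $\|q_x\|_\infty\lesssim t^{-1/3}$ is integrable, Gronwall's inequality completes the proof. ∎

## 6. Concluding remarks

**1.** The short-time behavior at a jump is determined by the terms of the PDE that are invariant under the scaling of the jump. The flux is not among them, so it does not affect the profile. A dispersion coefficient that depends on the amplitude is among them, and it always affects the profile.

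**2.** The solution is smooth for $t>0$, but its radiation retains a nonlinear signature. The logarithmic phase in Theorem 2.4(iii) is fixed by the profile and is carried to distances of order one.

**3.** We have not proved uniqueness beyond Corollary 2.6, either for the profile or for the solution. A zero of $\Delta$ with positive real part would give a growing mode of the profile. Our construction allows for such zeros, but we do not know whether they occur.

**4.** We have treated one jump and short times. Several jumps would require following the radiation of one through the similarity region of another. The later development of a dispersive shock wave is not addressed here.

## Appendix A. Asymptotics of the profiles

**Lemma A.1.** *Every profile has an expansion (4.2).*

*Proof.* Let $z=\frac{2}{3\sqrt3}y^{3/2}$, $\eta=1/z$ and $p=Q_z$. Equation (2.1) becomes
$$a(Q)\big(p_{zz}+\eta p_z-\tfrac19\eta^2p\big)+b(Q)p\big(p_z+\tfrac13\eta p\big)+c(Q)p^3+p=0,\qquad \eta_z=-\eta^2 .$$
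This is an autonomous system for $(Q,p,p_z,\eta)$. It is reversible under $(z,p,\eta)\mapsto(-z,-p,-\eta)$, and the plane $p=p_z=0$ is invariant.

Let $\omega=a^{-1/2}$, $u=Q+a(Q)p_z$ and $Z=p_z+i\omega(Q)p$. Up to quadratic terms in $(Z,\bar Z,\eta)$, we have $u_z=0$ and $Z_z=i\omega(u)Z$.

The terms that do not commute with rotations of $Z$ can be removed degree by degree in $(Z,\bar Z,\eta)$. Each step only requires division by a nonzero integer multiple of $\omega(u)$. The steps preserve $\eta$, the plane $Z=0$ and reversibility. By Borel's lemma, we obtain smooth coordinates, still denoted by $(u,Z)$, in which
$$u_z=\eta IG_1+\mathcal R_1,\qquad Z_z=\big(i\Omega+\tfrac12\eta G_2\big)Z+\mathcal R_2,\qquad I=|Z|^2 .\tag{A.1}$$
Here $G_1,G_2,\Omega$ are real smooth functions of $(u,I,\eta)$, and $\mathcal R_k=O(|Z|(|Z|+\eta)^N)$ for every $N$. The factors of $\eta$ are forced by reversibility. Linearizing about a constant solution gives $\Omega(u,0,0)=\omega(u)$ and $G_2(u,0,0)=-1$.

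For a profile, $Z$ never vanishes, $u\to q_+$, and $I$ decays like some power of $\eta$. Hence
$$(\log zI)_z=O(\eta I+\eta^2)$$
is integrable, and $\hat I=zI$ has a positive limit.

Now take $\eta$ as the independent variable. Up to errors $O(\eta^N)$, the pair $(u,\hat I)$ solves an ODE whose right side is smooth at $\eta=0$. So $u$ and $\hat I$ have expansions in powers of $\eta$. Integrating $\Omega$ shows that $\arg Z-\omega(q_+)z-\nu\log z$ has such an expansion too, for some real $\nu$.

Since $\omega(q_+)z=\theta$, substitution in $Q=u-a(u)\operatorname{Re}Z+\cdots$ gives (4.2). The expansions of the derivatives follow from the ODE. ∎

*Proof of Theorem 2.2(i).* For small $\epsilon$, integration from $-\infty$ and a contraction argument give a solution $Q_\epsilon$ of (2.1). It is continuous in $\epsilon$, and $Q_\epsilon-q_-$ is rapidly decreasing at $-\infty$. Up to any fixed point $z=z_0$, it differs by $O(\epsilon^2)$ from (2.2) with $\kappa=a(q_-)$ and jump $\epsilon$.

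Fix $z_0$ large. For small $\epsilon$, a continuity argument in (A.1) gives $I\lesssim\epsilon^2/z$ for all $z\ge z_0$. So $Q_\epsilon$ is global, and $u$ converges uniformly in $\epsilon$ to a limit
$$q_+(\epsilon)=q_-+\epsilon\,(1+o(1))+O(\epsilon^2),$$
where the $o(1)$ term is small for large $z_0$. The function $q_+(\epsilon)-q_-$ is continuous and has the sign of $\epsilon$. Its range therefore contains a neighborhood of $0$. ∎

*Proof of Lemma 5.1(i)–(iii).* **The end $-\infty$.** Here the coefficients of $\mathcal M$ differ by rapidly decreasing functions from those of $\frac{a(q_-)}{a(q_+)}\partial_\zeta^3+\frac\zeta3\partial_\zeta$. After the usual diagonalization, Levinson's theorem [5, Ch. 3] gives three solutions of (5.2). They behave like
$$|\zeta|^\beta\qquad\text{and}\qquad|\zeta|^{-3/4-\beta/2}\exp\big(\pm c_0|\zeta|^{3/2}\big),\quad c_0>0.$$
The recessive solution is $Y_0$. It is obtained from a Volterra equation and is analytic in $\beta$.

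For (iii), use variation of constants. Integrate the coefficient of $Y_0$ from a finite point, and the other two coefficients from $-\infty$.

**The end $+\infty$.** Apply the recursion (4.5) to the linearized equation, with complex $\rho$ and $\varphi$. Start from
$$(\rho,\varphi)=K^{-\beta}(1,\ \mathrm{const}\cdot\log\sigma)\qquad\text{or}\qquad(\rho,\varphi)=K^{-\beta}(0,1).$$
We seek later terms of the form $K^{-\beta}\sigma^j$ times polynomials in $\log\sigma$. For $j\ge1$, $D$ is invertible on these. The operator $t\partial_t$ is invertible on the corresponding terms of $\delta v_0$, because $\beta+1+j\ne0$.

Since $K^{-\beta}=\tau^\beta(3\sigma)^{\beta/3}$, we obtain two formal solutions of (5.2), analytic in $\beta$. Their Borel sums $\tilde Y_1,\tilde Y_2$ can be chosen analytic in $\beta$ on any compact set, and they solve (5.2) up to rapidly decreasing errors. From the leading terms, their $2\times2$ Wronskian is bounded below by a power of $\zeta$ for large $\zeta$.

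We can therefore change the two lowest coefficients of (5.2) by rapidly decreasing functions so that $\tilde Y_1,\tilde Y_2$ become exact solutions. The ratio of the two highest coefficients is $(b/a)(W_0)W_0'$, which is the derivative of a bounded function. By Liouville's formula, the full Wronskian of a fundamental system is bounded above and below. Reduction of order now shows that the modified equation has a fundamental matrix that grows at most polynomially, as does its inverse.

The original equation is a rapidly decreasing perturbation of the modified one. Volterra iteration from $+\infty$ therefore gives a unique rapidly decreasing solution for each rapidly decreasing source, with analytic dependence on $\beta$. This proves (iii). Correcting $\tilde Y_1$ and $\tilde Y_2$ in this way proves (ii). ∎

## Appendix B. Analysis of the residual

**Proposition B.1.** *Let $q^a$ be smooth and bounded for small $t>0$, and constant for $x\le-x_0$. Suppose that it solves (1.1) up to a flat residual and that, for all $j$,*
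$$|\partial_y^j(q^a-q_R)|\le C_j\langle y\rangle^{j/2-3/4}\quad(y\ge0),\qquad\|\partial_y^{j+1}q^a\|_{L^2(y<0)}\le C_j .\tag{B.1}$$
*Then (1.1) has a smooth solution $q$ on $\mathbb R\times(0,t_0]$, for some $t_0>0$, such that*
$$\|\langle x_+\rangle^N\partial_x^j(q-q^a)\|_{L^2}=O(t^N)\qquad\text{for all } j, N.$$

### B.1. Flattening the dispersion

Let $g=a^{1/3}$ and $\ell=g'/g$. Let $q$ solve (1.1) with a residual $R$ added to the right side. Choose $s(x,t)$ with $s_x=1/g(q)$, and let $x=X(s,t)$ be its inverse. The right side of (1.1) becomes
$$\mathcal P=q_{sss}+b_1(q)q_sq_{ss}+c_1(q)q_s^3+d_1(q)q_s$$
for some smooth $b_1,c_1,d_1$. Put $V=X_t/g(q)$. The chain rule and the identity $X_{st}=X_{ts}$ give, in the variables $(s,t)$,
$$q_t=\mathcal P+Vq_s+R,\qquad V_s=\ell(q)(\mathcal P+R).$$
Define $n$ by
$$V=\ell q_{ss}+\tfrac12(\ell b_1-\ell')q_s^2+d_2(q)+n,\qquad d_2'=\ell d_1 .\tag{B.2}$$
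Let $w=H(q)$, where $H'>0$ and $3H''=(b_1+\ell)H'$. This choice removes the term $q_sq_{ss}$. We obtain
$$w_t=w_{sss}+\big(c_*(w)w_s^2+d_*(w)+n\big)w_s+H'(q)R,\qquad n_s=e_*(w)w_s^3+\ell(q)R,\tag{B.3}$$
with smooth $c_*,d_*,e_*$.

Conversely, suppose that $(w,n)$ solves (B.3) with $R=0$, and define $V$ by (B.2). Then the form $g\,ds+gV\,dt$ is closed, and any primitive $X$ of it yields a solution of (1.1).

Apply this to $q^a$, with $s(0,t)=0$. Replace $n$ by $n+\int_s^\infty\ell R$, so that the second equation in (B.3) holds exactly. From now on $y=s/\tau$, which is comparable to $x/\tau$. Put $T=\log t$ and $\Phi=w_y$. Then
$$w_T=w_{yyy}+B\Phi+\varrho,\qquad B=\tfrac y3+c_*\Phi^2+\tau^2d_*+\tau^2n,\qquad(\tau^2n)_y=e_*\Phi^3 .\tag{B.4}$$

Fix a smooth weight $\mu\ge1$ with $\mu=1$ for $y\le0$ and $\mu=y^{1/2}$ for $y\ge2$. Let $\mathcal X_J$ be the Hilbert space with norm
$$\|h\|_J^2=\sum_{j=0}^J\|\mu^{J-j}\partial_y^jh\|_{L^2}^2 .$$
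Write $F\in S^m$ if $|\partial_y^jF|\le C_j\mu^{m+j}$ for all $j$, uniformly in $T$. We use the following consequences of the hypotheses.

- The residual satisfies $\|\varrho\|_J=O(t^N)$ for all $J$ and $N$.
- We have $w\in S^0$ and $\Phi\in S^{-1/2}$, and $\Phi$ is bounded in every $H^j(y<0)$.
- We have $B_y\in S^0$. Also $B(0,T)=O(1)$, by (B.2) and $V(0,t)=0$. Hence $B\in S^2$ on $y\ge0$.
- Let $\bar w$ be $H(q_R)$, regarded as a function of $r$ and evaluated at $r=s$. Then $|\partial_y^j\bar w|\lesssim\langle y\rangle^{-j}$, and $\bar w_T=\frac y3\bar w_y$.
- The difference $v=w-\bar w$ belongs to $S^{-3/2}$ on $y\ge0$.

The last point follows from (B.1). Indeed, $|s-r|\lesssim(s+\tau)\mu^{-3/2}$ for $s\ge0$, and $q_R'$ has compact support.

### B.2. The linear estimate

Linearize (B.4), with the variation of $n$ normalized to vanish at $+\infty$. After one integration by parts we obtain
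$$\mathcal Dh=c_0h+\Phi\int_y^\infty\Gamma h+F,\qquad\mathcal D=\partial_T-\partial_y^3-B_1\partial_y,\tag{B.5}$$
where $F$ is a source and
$$B_1=B+2c_*\Phi^2,\qquad c_0=(c_*'+3e_*)\Phi^3+\tau^2d_*'\Phi,\qquad\Gamma=6e_*\Phi\Phi_y+2e_*'\Phi^3 .$$

Hardy's inequality states that $\|y^k\int_y^\infty f\|\lesssim\|y^{k+1}f\|$ in $L^2(1,\infty)$ for $k>-\frac12$. Together with Leibniz's rule, it gives the following.

**(H)** Let $P_1\in S^{m_1}$ and $P_2\in S^{m_2}$ be bounded in every $H^j(y<0)$. Suppose that $m_1+m_2\le-2$ and $J+m_1>-1$. Then $h\mapsto P_1\int_y^\infty P_2h$ is bounded on $\mathcal X_J$.

The integral term in (B.5) has $m_1+m_2=-\frac12$, so (H) does not apply to it. The next lemma removes the offending part of $\Gamma$.

**Lemma B.2.** *Let $\chi(y)$ be smooth, equal to $0$ for $y\le0$ and to $1$ for $y\ge1$. Put*
$$G=\chi\,e_*(\bar w)\,v^2\in S^{-3},\qquad\mathcal Uh=h+\Phi\int_y^\infty Gh.$$
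*For $J\ge2$, the operator $\mathcal U$ and its inverse are bounded on $\mathcal X_J$, uniformly in $T$. In terms of $k=\mathcal Uh$, equation (B.5) reads*
$$k_T=k_{yyy}+B_2k_y+\mathcal Kk+\mathcal UF.\tag{B.6}$$
*Here $\mathcal K$ is uniformly bounded on $\mathcal X_J$, $(B_2)_y\in S^0$, and $B_2(0,T)=O(1)$. Consequently, for a constant $\Lambda_J$,*
$$\frac d{dT}\|k\|_J^2\le\Lambda_J\|k\|_J^2+2\langle k,\mathcal UF\rangle_J .\tag{B.7}$$

*Proof.* Let $\psi=\int_y^\infty Gh$. The operator $\mathcal U$ is bounded by (H). Since $\psi_y-G\Phi\psi=-Gk$, we have
$$\psi=E^{-1}\int_y^\infty EGk,\qquad E=\exp\int_y^\infty G\Phi .$$
The function $G\Phi\in S^{-7/2}$ is integrable, so $E^{\pm1}\in S^0$. Thus $\mathcal U^{-1}$ is bounded, again by (H).

Using (B.5) and integrating by parts, we find
$$\mathcal D\psi=3G_yh_y+\int_y^\infty\big(\mathcal DG+(c_0-B_{1,y})G\big)h+\int_y^\infty G\Phi\int_{y'}^\infty\Gamma h+\int_y^\infty GF .$$
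Moreover,
$$\mathcal D(\Phi\psi)=\Phi\,\mathcal D\psi+\psi\,\mathcal D\Phi+3\Phi_{yy}Gh+3\Phi_y(Gh)_y .$$
Adding (B.5) gives
$$\begin{aligned}\mathcal Dk={}&3(\Phi G)_yh_y+\big(c_0+3(\Phi_yG)_y\big)h+\psi\,\mathcal D\Phi\\&+\Phi\int_y^\infty\tilde\Gamma h+\Phi\int_y^\infty G\Phi\int_{y'}^\infty\Gamma h+\mathcal UF,\end{aligned}\tag{B.8}$$
where $\tilde\Gamma=\Gamma+\mathcal DG+(c_0-B_{1,y})G$.

The main point is that $\tilde\Gamma\in S^{-3/2}$. For $y\ge0$, equation (B.4) gives
$$\mathcal Dv=(B-B_1)\Phi+\varrho-\mathcal D\bar w\in S^0 .$$
We also have the identity $\mathcal D(v^2)=2v\,\mathcal Dv-6v_yv_{yy}$. Therefore, for $y\ge1$ and modulo $S^{-3/2}$,
$$\mathcal DG\equiv-6e_*(\bar w)v_yv_{yy}\equiv-6e_*(w)\Phi\Phi_y\equiv-\Gamma .$$
The second congruence uses $v\in S^{-3/2}$ and $\bar w_y\in S^{-2}$. On $y\le0$ we have $\tilde\Gamma=\Gamma$, which is bounded in every $H^j$. So (H) applies to the term containing $\tilde\Gamma$.

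The other terms of (B.8) are handled as follows.

- The function $\mathcal D\Phi=B_y\Phi+(B-B_1)\Phi_y+\varrho_y$ is in $S^{-1/2}$, so (H) applies to $\psi\,\mathcal D\Phi$.
- In the double integral only $y'\ge0$ matters. Apply (H) first to $\mu^{-2}\int\Gamma h$ on that half-line, and then with $P_1=\Phi$ and $P_2=\mu^2G\Phi\in S^{-3/2}$.
- The coefficient of $h$ is in $S^0$.
- In the first term, substitute $h_y=k_y-\Phi_y\psi+\Phi Gh$. The last two pieces give bounded operators, because $(\Phi G)_y\in S^{-5/2}$.

This proves (B.6), with $B_2=B_1+3(\Phi G)_y$.

To obtain (B.7), let $W=\mu^{2(J-j)}$ and $k_j=\partial_y^jk$. Then
$$2\int Wk_j\,\partial_y^3k_j=3\int W'k_{j+1}^2-\int W'''k_j^2 .$$
Here $|W'|\lesssim\mu^{2(J-j-1)}$, and $W'=0$ when $j=J$. So this expression is $O(\|k\|_J^2)$. The transport term is $O(\|k\|_J^2)$ as well, because $|(B_2W)_y|\lesssim W$ and $|\partial_y^iB_2|\lesssim\mu^{i-1}$ for $i\ge1$. ∎

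*Proof of Lemma 5.1(iv).* Take $d=0$ and $q=Q(x/\tau)$. By Lemma A.1, this exact solution satisfies (B.1) with $q_R=q_+$. So Lemma B.2 applies to it, and $\mathcal U$ does not depend on $T$.

Suppose that $\Delta(\beta)=0$ for a large real $\beta$. Then the linearized equation has a nonzero solution $\dot q=\tau^\beta Y(x/\tau)$. The function $Y$ is rapidly decreasing at $-\infty$, and its $j$th derivative is $O((x/\tau)^{(j-\beta)/2})$ at $+\infty$.

Apply the transformation of Section B.1 to $q+\epsilon\dot q$, with the coordinate $s+\epsilon\dot s$, where
$$\dot s=-\int_x^\infty(1/g)'(q)\,\dot q\,dx .$$
Differentiate (B.3) at $\epsilon=0$. The variation of $n$ vanishes at $+\infty$. Hence
$$h=H'(q)\dot q-w_s\dot s$$
solves (B.5) with $F=0$. It has the form $e^{\beta T/3}h_0(y)$, with $h_0$ in every $\mathcal X_J$ for $J$ up to a bound that grows with $\beta$.

If $h=0$, then $\dot q=q_s\dot s$, and so $(g(q)\dot s)_x=0$. This forces $\dot s=0$ and $\dot q=0$. Thus $h\ne0$, and (B.7) gives $2\beta/3\le\Lambda_2$. So $\Delta(\beta)\ne0$ for all sufficiently large real $\beta$. ∎

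### B.3. The nonlinear estimate

*Proof of Proposition B.1.* We seek an exact solution $(w+h,\,n+\delta n)$ of (B.3), with
$$\tau^2\delta n=-\int_y^\infty\big[e_*(w+h)(\Phi+h_y)^3-e_*(w)\Phi^3\big].$$
Then $h$ must solve (B.5) with $F=-\varrho+\mathcal N(h)$, where $\mathcal N$ collects the terms that are at least quadratic in $h$. We may extend $c_*,d_*,e_*$ smoothly beyond a neighborhood of the range of $w$.

Let $J\ge8$ and $J'=\max(8,J-1)$. We claim that
$$\langle k,\mathcal U\mathcal N(h)\rangle_J\le C_J(\|h\|_{J'})\,\|h\|_J^2,\tag{B.9}$$
where $C_J(\cdot)$ is an increasing function. We use Sobolev's inequality in the form
$$\|\mu^{J'-1-i}\partial_y^ih\|_\infty\lesssim\|h\|_{J'},\qquad i\le J'-1.$$

Each local term of $\partial_y^j\mathcal N$ has at least two factors of $h$ and at most $j+3$ derivatives in total. Each derivative on $w$ costs at most a factor $\mu$. Place the highest derivative of $h$ in its weighted $L^2$ space. This leaves an excess weight of at most $\mu^3$. The other factors of $h$ carry at most $(J+3)/2$ derivatives each, and one of them absorbs this weight in $L^\infty$.

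The nonlocal terms have the form $\Phi\int_y^\infty(\text{quadratic and higher})$ or $h_y\,\tau^2\delta n$. For the first, Hardy's inequality costs a further factor $\mu^2$, which is absorbed in the same way. On $y<0$ the integral is bounded and $\Phi$ is in every $H^j$. For the second, $\mu\tau^2\delta n$ is bounded in terms of $\|h\|_8$.

These estimates control $\|\mathcal N\|_{J-1}$. They therefore control the $\mathcal X_J$ norm of $\mathcal U\mathcal N-\mathcal N=\Phi\int_y^\infty G\mathcal N$. They also cover every term of $\langle k,\mathcal N\rangle_J$ except
$$\int\Xi\,\partial_y^Jk\,\partial_y^{J+1}h ,$$
where $\Xi$ and $\Xi_y$ are bounded in terms of $\|h\|_8$. In this term substitute $h=k-\Phi\psi$. The part containing $k$ is bounded after an integration by parts. For the other part, Hardy's inequality gives $\|\partial_y^{J+1}(\Phi\psi)\|_{L^2}\lesssim\|h\|_J$. This proves (B.9).

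Combining (B.7) and (B.9) gives
$$\frac d{dT}\|k\|_J^2\le C_J(\|k\|_{J'})\,\|k\|_J^2+C_J\|\varrho\|_J^2 .\tag{B.10}$$

To construct a solution, replace $B_2$ in (B.6) by $\chi_0(\delta y)B_2$, where $\chi_0$ is a cutoff, and add the term $-\delta\partial_y^4k$. The resulting semilinear parabolic equation is locally solvable in each $\mathcal X_J$. Inequality (B.10) holds for it uniformly in $\delta\le1$. Solve it with $k=0$ at $T=T_0$.

As long as $\|k\|_8\le1$, Gronwall's inequality gives
$$\|k(T)\|_8^2\le C\int_{-\infty}^Te^{C(T-T')}\|\varrho(T')\|_8^2\,dT'=O(t^N)\qquad\text{for every }N.$$
The bound $\|k\|_8\le1$ therefore persists up to a time $t_0$ that is independent of $\delta$ and $T_0$. For $J\ge9$, inequality (B.10) is linear in $\|k\|_J^2$. By induction, $\|k\|_J=O(t^N)$ on the same interval for all $J$ and $N$.

Now let $\delta\to0$ and $T_0\to-\infty$ along subsequences. By the Arzelà–Ascoli theorem we obtain a smooth solution of (B.6), hence of (B.5), with $\|h\|_J=O(t^N)$. The weights control the tails of the integrals at $+\infty$ in this limit.

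It remains to return to the variable $x$. Put $\hat q=H^{-1}(w+h)$, define $\hat V$ by (B.2) with $\hat q$ and $n+\delta n$, and let
$$\hat X=X-\int_s^\infty\big(g(\hat q)-g(q^a)\big)\,ds .$$
Then $\hat X_s=g(\hat q)$. The function $\hat X_t-g(\hat q)\hat V$ is independent of $s$, by Section B.1. It tends to zero as $s\to+\infty$, so it vanishes. Hence $q(\hat X(s,t),t)=\hat q(s,t)$ defines a smooth solution of (1.1).

Finally, $\hat X-X$ and its $s$-derivatives are $O(t^N\langle s\rangle^{-N})$ for $s\ge0$, and $O(t^N\langle s\rangle^{1/2})$ for $s\le0$. The derivatives of $q^a$ grow at most polynomially in $x$ and $1/t$, and they vanish for $x\le-x_0$. The stated bounds on $q-q^a$ follow. ∎
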